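\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Automorphisms induced by minimal homeomorphisms]{Automorphisms induced by minimal homeomorphisms of continua and of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tH}{\widetilde{H}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rmk}[defn]{Remark}

\begin{document}

\begin{abstract}
We show that every pair of automorphisms of countable abelian groups is induced on reduced K-theory by a minimal homeomorphism of a continuum. This answers a question of Deeley, Putnam and Strung. We also determine which homotopy classes of homeomorphisms of the $n$-torus contain a minimal homeomorphism. For $n \geq 5$ the linear part need not be quasi-unipotent, which answers a question of dos Santos and Urz\'ua-Luz. All of the examples are uniquely ergodic.
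\end{abstract}

\maketitle

\section{Introduction}
\label{1}

This paper is about the automorphisms which a minimal homeomorphism can induce on the K-theory and the cohomology of its space. We answer two questions of this kind. In the first the space may be chosen freely, and in the second it is a torus.

The first is Question B of Deeley, Putnam and Strung \cite{DPS:K}. Given countable abelian groups $G_0, G_1$ with automorphisms $\sigma_0, \sigma_1$, is there a minimal homeomorphism of an infinite compact metric space $X$ such that
\[
K^0(X) \cong \Z \oplus G_0, \qquad K^1(X) \cong G_1,
\]
and the induced maps are $\mathrm{id} \oplus \sigma_0$ and $\sigma_1$? They construct one when the groups are finitely generated and the automorphisms come from a finite order, pointed homeomorphism of a connected finite complex. Applications to crossed products are given in \cite{DPS:C}. We show in Theorem \ref{6:main} that the answer is always yes, with $X$ a finite dimensional continuum.

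The second question concerns the \emph{linear part} of a homeomorphism of $\T^n = \R^n/\Z^n$, meaning the matrix $L$ in $GL(n,\Z)$ by which it acts on $H_1(\T^n)$. Dos Santos and Urz\'ua-Luz \cite{SU} proved that, for $n \leq 4$, the linear part of a minimal homeomorphism is quasi-unipotent: all its eigenvalues are roots of unity. They left open whether this holds for $n \geq 5$. We show that it does not, and we find the exact condition in every dimension (Theorem \ref{7:main}). \emph{A matrix $L$ is the linear part of a minimal homeomorphism if and only if $1$ is an eigenvalue of $L$ and every irreducible factor over $\Q$ of its characteristic polynomial has a root of modulus one.}

Our starting point is Putnam's excision theorem \cite{Put}. Suppose that a factor map $\pi: X \rightarrow Z$ fails to be one-to-one only over a thin set, which may well be dense. Under suitable hypotheses, the relative K-theory of $C(Z) \subseteq C(X)$ can be computed over that set alone, once the set is given a finer, locally compact topology. Two examples will show how we use this.

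First, take the thin set to be a single orbit, and replace each of its points by a copy of a continuum $W$. Extensions of this sort go back to Floyd \cite{Fl}. The finer topology on the orbit is the discrete one. Up to a change of degree, the relative group is $\bigoplus_{\Z} \tK^*(W)$, and the homeomorphism shifts the summands. So the group can be large, but we have no control of the automorphism.

Next, take the thin set to be a line which winds densely through $Z$ and is translated along itself by the homeomorphism. The finer topology is now that of $\R$. We replace each point of the line by a copy of $W$, and we let the homeomorphism act on $\R \times W$ by $(s,w) \mapsto (s+1, h(w))$. There is now only one copy of $\tK^*(W)$ in the relative group. Translation of $\R$ acts trivially on K-theory, so the automorphism we see is $h^*$. This is the idea behind our answer to the first question. Deeley, Putnam and Strung \cite{DPS:Z} blew up a line in a sphere, using its normal directions, in order to remove cohomology. Here the fibre and its dynamics are chosen in advance, in order to create it.

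For instance, a hyperbolic automorphism $h$ of $W = \T^2$ gives a minimal homeomorphism acting hyperbolically on $H^2(X) \cong \Z^2$. This cannot happen on the first cohomology group of a continuum (Proposition \ref{7:obs}), and that is the obstruction which appears on tori.

The construction on tori does not use K-theory. What it keeps from the first one is the strategy of confining a discontinuity to a thin set. If an irreducible matrix has an eigenvalue of modulus one, it acts isometrically on a line or plane $V$ which is dense in the torus. We would like to steer every orbit into a given open set by moving it slowly along $V$. This cannot be done continuously, but it can be done away from a set of codimension one. If it is done many times, with these sets in general position, then each orbit escapes only a bounded number of the attempts. We insert this into the method of approximation by conjugation of Anosov and Katok \cite{AK}, in the form used by Fathi and Herman \cite{FH} and by Glasner and Weiss \cite{GW}. The result is a homeomorphism. We make no claim about diffeomorphisms.

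Section 2 contains the basic facts about invariant lines. Section 3 states our two construction theorems, which are proved in sections 4 and 5. In section 6 we apply the first of them to K-theory, and in section 7 we apply the second to tori.

\section{Invariant lines}
\label{2}

A \emph{system} $(Z,\zeta)$ is an infinite compact metric space with a minimal homeomorphism. It has no periodic points, and its invariant probability measures are non-atomic and have full support. It is \emph{strictly ergodic} if it has only one such measure.

We write $K^*$ for complex K-theory and $H^*$ for integral \v{C}ech cohomology, with compact supports when the space is not compact. Both take inverse limits of compact spaces to direct limits. For both, the relative group of a compact pair depends only on the difference of the two spaces. We write the proofs in sections 2 and 4 for $K^*$, and they apply equally to $H^*$. Dimension means covering dimension. We use Hurewicz's inequality $\dim X \leq \dim Z + \sup_z \dim \pi^{-1}\{z\}$ for a map $\pi: X \rightarrow Z$ of compact metric spaces.

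\begin{defn}
A \emph{line} in a system $(Z,\zeta)$ is a continuous injection $\ell: \R \rightarrow Z$ with $\ell(s+1) = \zeta(\ell(s))$ for all $s$.
\end{defn}

The sets $\ell([n,n+1))$ are disjoint translates of one another. So $\ell(\R)$ is null for every invariant probability measure, and its complement is dense.

Let $C$ be a compact metric space and let
\[
f: Z - \ell((-1,1)) \rightarrow C
\]
be continuous. We define $X$ to be the closure in $Z \times C^{\Z}$ of
\[
\{ (z, (f(\zeta^{-n}z))_{n \in \Z}) \mid z \notin \ell(\R) \},
\]
with the homeomorphism $\alpha(z,(t_n)) = (\zeta z, (t_{n-1}))$ and the factor map $\pi(z,t) = z$. We call this the \emph{extension defined by $f$}. For $k \geq 1$, let $X_k$ be the image of $X$ in $Z \times C^{\{-k, \ldots, k\}}$, so that $X$ is the inverse limit of the $X_k$. Let $\pi_k: X_k \rightarrow Z$ be the projection, and put
\[
J_k = \ell([-k-1,k+1]), \qquad E_k = \pi_k^{-1}(J_k).
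\]

\begin{lemma}
\label{2:ext}
Let $(Z,\zeta)$ be strictly ergodic and let $(X,\alpha)$ be as above.
\begin{enumerate}
\item The map $\pi$ is one-to-one over $Z - \ell(\R)$, and $(X,\alpha)$ is a strictly ergodic system.
\item For each $k$, there is a long exact sequence
\[
\cdots \rightarrow \tK^i(Z) \xrightarrow{\pi_k^*} \tK^i(X_k) \rightarrow \tK^i(E_k) \rightarrow \tK^{i+1}(Z) \rightarrow \cdots,
\]
in which the second map is restriction. The base points are $\ell(k+1)$ and its unique preimage.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(z,t)$ is in $X$ and $\zeta^{-n}z$ is not in $\ell((-1,1))$, then $t_n = f(\zeta^{-n}z)$ by continuity. This shows that $\pi$ is one-to-one over $Z - \ell(\R)$, and that $\pi_k$ is one-to-one over $Z - \ell((-k-1,k+1))$.

A non-empty closed invariant subset of $X$ projects onto $Z$. It therefore contains $\pi^{-1}(Z - \ell(\R))$, which is dense. So $\alpha$ is minimal. It is uniquely ergodic because $\pi$ is one-to-one over a set of full measure.

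The map $\pi_k$ is a homeomorphism from $X_k - E_k$ to $Z - J_k$, and $J_k$ is an arc. Hence $K^*(X_k,E_k) \cong K^*(Z,J_k) \cong \tK^*(Z)$. The sequence is that of the pair $(X_k,E_k)$.
\end{proof}

We need a system which has a line and has the K-theory of a point. The next two results follow the construction of \cite{DPS:Z}. We give the proofs because we need a second line to survive it. By the theorem of Fathi and Herman \cite{FH}, there is a strictly ergodic $C^\infty$ diffeomorphism $\varphi$ of $S^3$.

\begin{lemma}
\label{2:two}
The system $(S^3,\varphi)$ has two disjoint lines which are smooth immersions.
\end{lemma}

\begin{proof}
Consider pairs of smooth maps $\ell_1, \ell_2: \R \rightarrow S^3$ satisfying $\ell_i(s+1) = \varphi(\ell_i(s))$. These are pairs of sections of the mapping torus of $\varphi$ over $\R/\Z$, so they form a non-empty Baire space in the $C^\infty$ topology. By general position, being a pair of immersions is an open and dense condition.

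Let $I, I'$ be closed intervals of length less than one. Suppose that $i \neq i'$, or that $I$ and $I'$ have disjoint images in $\R/\Z$. Then $\ell_i$ can be perturbed on $I$ without changing $\ell_{i'}$ on $I'$. Since $1 + 1 < 3$, the condition $\ell_i(I) \cap \ell_{i'}(I') = \emptyset$ is open and dense. Choose a pair of immersions satisfying all these conditions for intervals with rational endpoints. The only coincidences not yet excluded are $\ell_i(s) = \ell_i(s+n)$ with $n$ a non-zero integer, and these would give a periodic point of $\varphi$.
\end{proof}

\begin{prop}
\label{2:point}
There is a strictly ergodic system $(Z,\zeta)$ which has a line, such that $Z$ is a continuum of dimension at most $4$ with $\tK^*(Z) = 0$ and $\tH^*(Z) = 0$.
\end{prop}

\begin{proof}
Let $\ell$ and $\ell'$ be the lines of Lemma \ref{2:two}. Choose a smooth open embedding $\tau: (-2,2) \times \R^2 \rightarrow S^3$ with $\tau(s,0) = \ell(s)$. Choose a continuous, compactly supported function $c: (-2,2) \times \R^2 \rightarrow [0,1]$ such that $c(s,0) > 0$ exactly when $|s| < 1$. Put
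\[
f(\tau(s,y)) = c(s,y) \frac{y}{|y|}, \qquad y \neq 0,
\]
and let $f$ be zero at all other points of $S^3 - \ell((-1,1))$. This is a continuous map to the unit disc. Let $(Z,\zeta)$ be the extension defined by $f$, with finite stages $Z_k$.

Since $\varphi$ is smooth, the limiting normal direction of a sequence tending to $\ell(s)$ does not depend on which of the charts $\varphi^n \circ \tau$, $|s-n|<1$, is used to find it. Every direction occurs, because the complement of $\ell(\R)$ is dense. So the fibre of $Z$ over $\ell(s)$ is the circle of normal directions. The space $E_k$ is the normal circle bundle over $J_k$ with each of its two end circles collapsed to a point, so it is a $2$-sphere. In particular, $Z$ is connected and has dimension at most $4$.

We claim that $\pi_k: Z_k \rightarrow S^3$ is null-homotopic. For $0 \leq u \leq 1$, send $(z,t)$ to $\tau(s, y + ut_0)$ if $z = \tau(s,y)$, and to $z$ if $z$ is not in the image of $\tau$. This is a homotopy starting at $\pi_k$. If $y \neq 0$, then $t_0$ is a non-negative multiple of $y$. If $(s,y) = (0,0)$, then $t_0 \neq 0$. So the map for $u = 1$ misses the point $\ell(0)$, which proves the claim.

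By Lemma \ref{2:ext}, the boundary map $\tK^0(E_k) \rightarrow K^1(S^3)$ is onto. Both groups are $\Z$, so it is an isomorphism, and $\tK^*(Z_k) = 0$. Hence $\tK^*(Z) = 0$. Finally, $\pi$ is one-to-one over $\ell'(\R)$, so it is a homeomorphism over each compact piece of $\ell'$. Thus $\ell'$ lifts to a line in $Z$.
\end{proof}

\section{The main results}
\label{3}

The first of our two constructions changes the space and prescribes its K-theory.

\begin{thm}
\label{3:line}
Let $W$ be a path-connected compact metric space, and let $h$ be a homeomorphism of $W$ with a fixed point. There is a strictly ergodic system $(X,\alpha)$, with $X$ a continuum of dimension at most $\dim W + 4$, and there are isomorphisms
\[
\tK^i(X) \cong \tK^{i-1}(W), \qquad \tH^i(X) \cong \tH^{i-1}(W),
\]
which carry $\alpha^*$ to $h^*$.
\end{thm}

The space $X$ is an extension of the space $Z$ of Proposition \ref{2:point}. In the notation of \cite{Put}, the underlying excision statement is
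\[
K_*(C(Z); C(X)) \cong K_*(C_0(\R); C_0(\R \times W)).
\]
We need to follow the homeomorphism through the calculation, so we will argue directly from Lemma \ref{2:ext}.

The second construction leaves the space fixed and changes the map by an arbitrarily small amount.

\begin{thm}
\label{3:skew}
Let $(Z,\zeta)$ be any strictly ergodic system and let $c: Z \rightarrow \T^d$ be continuous. Let $A$ in $GL(d,\Z)$ have a characteristic polynomial which is irreducible over $\Q$ and has a root of modulus one. Then the homeomorphism
\[
F(z,x) = (\zeta z, Ax + c(z))
\]
of $Z \times \T^d$ is a uniform limit of strictly ergodic homeomorphisms of the form $(z,x) \mapsto (\zeta z, G_z(x))$. In particular, $F$ is homotopic to a strictly ergodic homeomorphism.
\end{thm}

Notice that $A$ may also have eigenvalues off the unit circle. In that case $F$ expands the fibres uniformly in some directions.

\section{The proof for lines}
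\label{4}

In this section we prove Theorem \ref{3:line}. Let $(Z,\zeta)$ and $\ell$ be the system and the line of Proposition \ref{2:point}. Embed $W$ in a Hilbert space so that the fixed point is $0$. Put $W^\circ = W - \{0\}$, and let $C$ be the compact set $\{ aw \mid 0 \leq a \leq 1, w \in W \}$.

Choose a sequence $(s_j,w_j)$ in $[0,1] \times W$ every tail of which is dense. We choose points $z_j \notin \ell(\R)$ within $1/j$ of $\ell(s_j)$, and closed balls $D_j$ about $z_j$ of radius less than $1/j$, so that the sets
\[
D_1, \zeta^{-1}D_1, D_2, \zeta^{-1}D_2, \ldots
\]
are pairwise disjoint and miss $\ell([-1,1])$. This can be done inductively, since the sets already chosen are at a positive distance from $\ell(s_j)$ and $\ell(s_j-1)$. As $W$ is path-connected, there are continuous maps $g_j: Z \rightarrow W$ which are zero off $D_j$ and satisfy $g_j(z_j) = w_j$. Define
\[
f(z) = \sum_{j} \left( (1-s_j)\, g_j(z) + s_j\, h^{-1}(g_j(\zeta z)) \right).
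\]
At each point at most one of the terms is non-zero, so $f$ takes values in $C$.

The sets $D_j$ accumulate only on $\ell([0,1])$, and the sets $\zeta^{-1}D_j$ only on $\ell([-1,0])$. So $f$ is continuous off $\ell([-1,1])$. It is also continuous, with value zero, at $\ell(1)$ and $\ell(-1)$, because the coefficients $1-s_j$ and $s_j$ of the nearby terms tend to zero. Let $(X,\alpha)$ be the extension defined by the restriction of $f$ to $Z - \ell((-1,1))$. It is strictly ergodic by Lemma \ref{2:ext}.

\begin{lemma}
\label{4:fibre}
For $(s,w)$ in $\R \times W$, put $e(s,w) = (\ell(s),t)$, where
\[
t_n = \begin{cases} (1 - |s-n|)\, h^{-n}(w), & |s-n| < 1, \\ f(\ell(s-n)), & |s-n| \geq 1. \end{cases}
\]
Then $e$ is a continuous bijection from $\R \times W$ to $\pi^{-1}(\ell(\R))$, and
\[
\alpha(e(s,w)) = e(s+1,h(w)).
\]
\end{lemma}

\begin{proof}
The map is continuous because $f(\ell(\pm 1)) = 0$. Injectivity and the last formula follow from the definition. By that formula, it is enough to find the fibres over $\ell(s)$ for $0 \leq s < 1$. The coordinates $t_n$ with $|s-n| \geq 1$ are as stated, by the continuity of $f$.

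Suppose that $0 < s < 1$ and that $z$ is close to $\ell(s)$. Then $z$ lies in no $\zeta^{-1}D_j$, and $\zeta^{-1}z$ lies in no $D_j$. So $(f(z), f(\zeta^{-1}z))$ is $(0,0)$, unless $z$ is in some $D_j$, in which case it is
\[
((1-s_j)w, \ s_j h^{-1}(w)), \qquad w = g_j(z).
\]
As $z$ tends to $\ell(s)$, these values of $s_j$ tend to $s$. So every limit has the form $((1-s)w, s h^{-1}(w))$ with $w$ in $W$. Using the points $z_j$, we see that every $w$ occurs.

If $s = 0$, only $t_0$ remains to be found. For $z$ close to $\ell(0)$, the value $f(z)$ is $0$, or $(1-s_j)w$ with $s_j$ close to $0$, or $s_j h^{-1}(w)$ with $s_j$ close to $1$. So all limits lie in $W$, and again the points $z_j$ give all of $W$.
\end{proof}

Every fibre of $\pi$ is therefore a point or a copy of $W$. Hence $X$ is connected and $\dim X \leq \dim W + 4$.

Let $e_k$ be the composition of $e$ with the projection to $X_k$. It identifies $\{s\} \times W$ to a point when $|s| \geq k+1$, and it makes no other identifications. So, for $r \geq k+1$, the compact set $e_k([-r,r] \times W)$ is the disjoint union of the arc $e_k([-r,r] \times \{0\})$ and a relatively open copy of $(-k-1,k+1) \times W^\circ$. Restriction to this compact set, followed by extension by zero, gives a map
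\[
\theta_k: \tK^*(X_k) \rightarrow K^*((-k-1,k+1) \times W^\circ) \rightarrow K^*(\R \times W^\circ),
\]
which does not depend on $r$. For $r = k+1$, the compact set is $E_k$. Since $\tK^*(Z) = 0$, Lemma \ref{2:ext} shows that the first arrow is an isomorphism. So is the second, since it comes from the inclusion of an open interval in $\R$.

The projection $X_{k+1} \rightarrow X_k$ carries $e_{k+1}(s,w)$ to $e_k(s,w)$. By naturality, the $\theta_k$ are compatible, and they define an isomorphism
\[
\theta: \tK^i(X) \rightarrow K^i(\R \times W^\circ) \cong \tK^{i-1}(W).
\]
The homeomorphism $\alpha$ also induces a map $X_{k+1} \rightarrow X_k$, and this one carries $e_{k+1}(s,w)$ to $e_k(s+1,h(w))$. So $\theta$ carries $\alpha^*$ to the automorphism induced by $(s,w) \mapsto (s+1,h(w))$. This map is properly homotopic to $\mathrm{id} \times h$, so the automorphism is $h^*$. The proof of Theorem \ref{3:line} is complete.

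\section{The proof for skew products}
\label{5}

We now prove Theorem \ref{3:skew}. Let $V \subseteq \R^d$ be the $A$-invariant line or plane belonging to a root of modulus one. Give $\R^d$ an inner product for which $A$ is an isometry of $V$. The closure of the image of $V$ in $\T^d$ is a non-trivial $A$-invariant subtorus. The characteristic polynomial is irreducible, so this subtorus is all of $\T^d$. We write $B_R$ for the open ball of radius $R$ about $0$ in $V$.

The important point in the following lemma is that the time $R$ and the bound on the speed do not depend on the sets $O_i$, however thin they are.

\begin{lemma}
\label{5:steer}
Let $O_1, \ldots, O_k$ be open subsets of $\T^d$ with $O_i + B_R = \T^d$. There are Lipschitz vector fields $\xi_i: \T^d \rightarrow V$ with $|\xi_i| \leq 1$ whose flows $\Gamma_i^t$ have the following property. For every $x$ in $\T^d$, we have $\Gamma_i^R(x) \in O_i$ for all but at most $d$ values of $i$.
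\end{lemma}

\begin{proof}
We first consider one of the sets, and call it $O$. By a \emph{plate} we mean a translate in $\R^d$ of a closed box with non-empty interior in $V^\perp$. (If $V = \R^d$, a plate is a point.) Each point of $\R^d$ lies in $P_0 + B_R$, an open set, for the relative interior $P_0$ of some small plate lying over $O$. By compactness, there is a set $P$, made of finitely many plates and their $\Z^d$-translates, which lies over $O$ and satisfies $P + B_R = \R^d$.

For $x$ in $\R^d$, the set of $v$ in $V$ with $x+v \in P$ is closed and discrete, and its shortest elements have length less than $R$. Let $U$ be the set of $x$ for which there is only one shortest element, $v(x)$, and $x + v(x)$ is in the relative interior of a plate. The family of plates is locally finite, and they are all parallel. It follows that $U$ is open and that $v$ is locally affine on $U$. If $x$ is in $U$ and $0 \leq t \leq 1$, the triangle inequality gives
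\begin{equation}
\label{5:seg}
x + tv(x) \in U, \qquad v(x + tv(x)) = (1-t)v(x).
\end{equation}
Both $U$ and $v$ are periodic, so we regard them as defined on $\T^d$. Let $N = \T^d - U$.

A point of $N$ either lies in the sum of $B_R$ and the relative boundary of a plate, or is equidistant along $V$ from two plates lying in different translates of $V^\perp$. Thus $N$ is covered by the images of finitely many bounded pieces of affine hyperplanes.

Now carry this out for each $O_i$, obtaining $P_i, U_i, v_i$ and $N_i$. We may translate $P_i$ by any small vector $w_i$ and it will still lie over $O_i$. This replaces $N_i$ by $N_i + w_i$. For any $d+1$ distinct indices, the tuples $(w_i)$ for which these translates have a common point are those of the form $(x - y_i)$, with $x \in \T^d$ and $y_i \in N_i$. They form a set of Hausdorff dimension at most
\[
d + (d+1)(d-1) < d(d+1),
\]
which is therefore null. So we may assume that no point lies in $d+1$ of the closed sets $N_i$. The same is then true of small open neighbourhoods of these sets. Taking complements, we obtain compact sets $Q_i \subseteq U_i$ such that each point lies in all but at most $d$ of them.

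By \eqref{5:seg}, the set $Q_i' = \{ x + tv_i(x) \mid x \in Q_i, 0 \leq t \leq 1 \}$ is a compact subset of $U_i$. Let $\rho_i: \T^d \rightarrow [0,1]$ be a Lipschitz function which is $1$ on $Q_i'$ and has compact support in $U_i$. Choose $\eta > 0$ so that $P_i + B_{2\eta}$ lies over $O_i$, and put
\[
\xi_i = \frac{\rho_i \, v_i}{\max\{ |v_i|, \eta \}},
\]
extended by zero. The trajectory of a point $x$ of $Q_i$ runs along the segment from $x$ to $x + v_i(x)$. It moves at unit speed until it is within $\eta$ of the endpoint, and it stays within $\eta$ afterwards. As $|v_i(x)| < R$, we have $\Gamma_i^R(x) \in O_i$.
\end{proof}

Let $m$ be the invariant probability measure of $\zeta$. For $\psi$ in $C(Z \times \T^d, \R)$, we write $\overline{\psi}$ for its integral against the product of $m$ and Haar measure. A homeomorphism of $Z \times \T^d$ is \emph{vertical} if it preserves each fibre $\{z\} \times \T^d$.

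\begin{lemma}
\label{5:conj}
Let $\psi$ be in $C(Z \times \T^d,\R)$, with $\|\psi\| \leq 1$, and let $0 < \epsilon < 1$. There is a vertical homeomorphism $\Psi$ such that
\begin{enumerate}
\item at each point, $\Psi F \Psi^{-1}$ differs from $F$ by a vector in $V$ of length at most $\epsilon$,
\item $\left| \int \psi \circ \Psi \, d\nu - \overline{\psi} \right| \leq 6\epsilon$ for every $F$-invariant probability measure $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi_0(z) = \int \psi(z,x)\,dx$. No non-trivial character of $\T^d$ is trivial on $V$. Approximating $\psi$ by trigonometric polynomials in $x$, we may therefore choose $R$ so that the average of $\psi(z,x+v)$ over $v \in B_R$ is within $\epsilon$ of $\psi_0(z)$, for all $z$ and $x$. Choose integers
\[
q \geq R/\epsilon, \qquad b \geq 4q/\epsilon, \qquad k \geq 2d/\epsilon.
\]
By unique ergodicity, we may take $b$ so large that the average of $\psi_0$ along any $b$ consecutive points of an orbit is within less than $\epsilon$ of $\overline{\psi}$. Let $M = kb$.

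We first work with a single point $z$ of $Z$. For $0 \leq i < k$, define
\[
S_i(x) = \frac{1}{b} \sum_{n=ib}^{ib+b-1} \psi(F^n(z,x)), \qquad O_i = \{ x \mid |S_i(x) - \overline{\psi}| < 2\epsilon \}.
\]
We have $F^n(z,x+v) = F^n(z,x) + (0,A^n v)$, and $A^n$ preserves $B_R$ and its Lebesgue measure. So, for every $x$, the average of $S_i(x+v)$ over $v \in B_R$ is within less than $2\epsilon$ of $\overline{\psi}$. The function is real and $B_R$ is connected, so this average is attained at some $v$. Hence $O_i + B_R = \T^d$. Let $\Gamma_i^t$ be the flows given by Lemma \ref{5:steer}.

For $n = ib + r$, with $0 \leq r \leq b$, and for $0 \leq u \leq 1$, put
\[
t_n = R \min \left\{ 1, \frac{r}{q}, \frac{b-r}{q} \right\}, \qquad H_n^u = \Gamma_i^{u t_n}.
\]
When $n$ is a multiple of $b$, this is the identity, so the definition is consistent and $H_0^u = H_M^u = \mathrm{id}$. The map $H_{n+1}^u (H_n^u)^{-1}$ moves each point by a vector in $V$ of length at most $R/q \leq \epsilon$. In the $i$th block, we have $H_n^1 = \Gamma_i^R$ for all but at most $2q$ values of $n$. Also, for each $x$, there are at most $d$ blocks in which $\Gamma_i^R(x) \notin O_i$. It follows that
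\begin{equation}
\label{5:avg}
\left| \frac{1}{M} \sum_{n=0}^{M-1} \psi(F^n(z,H_n^1 x)) - \overline{\psi} \right| < 2\epsilon + \frac{4q}{b} + \frac{2d}{k} \leq 4\epsilon
\end{equation}
for all $x$. By compactness of $\T^d$, the same maps $H_n^1$ give the bound $4\epsilon$ for all points in some neighbourhood of $z$.

Cover $Z$ by finitely many such neighbourhoods. Take a Rokhlin tower of height $M$ and measure greater than $1-\epsilon$. Divide its base into Borel pieces, each inside one of the neighbourhoods, and approximate the pieces from within by compact sets. We obtain compact sets $Y_1, \ldots, Y_p$ such that the sets $\zeta^n Y_j$, $0 \leq n < M$, are pairwise disjoint and have total measure greater than $1-\epsilon$. Each $Y_j$ has maps $H_{j,n}^u$ as above, for which the bound in \eqref{5:avg} holds for all $z$ in $Y_j$.

Choose open sets $Y_j' \supseteq Y_j$ such that the sets $\zeta^n Y_j'$, $0 \leq n < M$, are still pairwise disjoint. Choose continuous functions $\kappa_j: Z \rightarrow [0,1]$ which are $1$ on $Y_j$ and have compact support in $Y_j'$. Define
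\[
\Psi(F^n(z,x)) = F^n(z, H_{j,n}^{\kappa_j(z)} x), \qquad z \in Y_j', \quad 0 \leq n < M,
\]
and let $\Psi$ be the identity on all other fibres. This is a vertical homeomorphism.

For $z \in Y_j'$ and $0 \leq n < M$, writing $u = \kappa_j(z)$, we have
\[
\Psi F \Psi^{-1}(F^n(z,y)) = F^{n+1}(z, H_{j,n+1}^u (H_{j,n}^u)^{-1} y).
\]
This includes the case $n = M-1$, because $\zeta^M z$ is either in the base of a tower or outside all the towers, and $\Psi$ is the identity over such points. The right side differs from $F^{n+1}(z,y)$ by $A^{n+1}v$, for some $v$ in $V$ with $|v| \leq \epsilon$. Over a point outside the towers, $\Psi F \Psi^{-1}$ agrees with $F$, since the image of such a point is again outside or in a base. As $A$ is isometric on $V$, this proves the first statement.

Finally, an $F$-invariant probability measure $\nu$ projects to $m$. By invariance, the integral of $\psi \circ \Psi - \overline{\psi}$ over the tower on $Y_j$ is
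\[
\int_{Y_j \times \T^d} \sum_{n=0}^{M-1} \left( \psi(F^n(z,H_{j,n}^1 x)) - \overline{\psi} \right) d\nu(z,x).
\]
By \eqref{5:avg}, these integrals contribute at most $4\epsilon$ in total. The rest of the space contributes at most $2\epsilon$.
\end{proof}

We can now finish the proof of Theorem \ref{3:skew}. The homeomorphisms of $Z \times \T^d$ form a Polish group under uniform convergence. Let $\mathcal{C}$ be the closure in this group of the set of conjugates of $F$ by vertical homeomorphisms. Every element of $\mathcal{C}$ has the form $(z,x) \mapsto (\zeta z, G_z(x))$.

For $\psi$ in $C(Z \times \T^d,\R)$ and $\delta > 0$, let $\mathcal{U}(\psi,\delta)$ be the set of $G$ in $\mathcal{C}$ for which the integrals of $\psi$ against any two $G$-invariant probability measures differ by less than $\delta$. For non-zero $\psi \geq 0$, let $\mathcal{V}(\psi)$ be the set of $G$ for which all these integrals are positive. Both sets are open in $\mathcal{C}$. Indeed, if $G_n \rightarrow G$, then any weak-$*$ limit of $G_n$-invariant probability measures is $G$-invariant.

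Both sets are also dense. To see this, assume $\|\psi\| \leq 1$, let $\Psi_0$ be vertical, and apply Lemma \ref{5:conj} to $\psi \circ \Psi_0$. As $\epsilon \rightarrow 0$, the homeomorphism
\[
G = \Psi_0 \Psi F \Psi^{-1} \Psi_0^{-1}
\]
tends to $\Psi_0 F \Psi_0^{-1}$. Its invariant measures are the images under $\Psi_0 \Psi$ of those of $F$. So each of them gives $\psi$ an integral within $6\epsilon$ of $\overline{\psi \circ \Psi_0}$. This number does not depend on $\epsilon$, and it is positive when $\psi \geq 0$ is non-zero. Hence $G$ is in $\mathcal{U}(\psi,\delta)$, or in $\mathcal{V}(\psi)$, once $\epsilon$ is small.

Take the sets $\mathcal{U}(\psi,1/n)$ for a countable dense family of functions $\psi$. Take the sets $\mathcal{V}(\psi)$ for a countable family such that every non-empty open set contains the support of one of its members. By Baire's theorem, the intersection of all these sets is dense in $\mathcal{C}$. Each element of the intersection has exactly one invariant probability measure, and this measure has full support. It is therefore minimal, since any non-empty closed invariant set carries an invariant probability measure. As $F$ is in $\mathcal{C}$, it is a limit of such elements. Those close enough to $F$ are homotopic to it by a straight-line homotopy in the fibres.

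\section{Application to K-theory}
\label{6}

To apply Theorem \ref{3:line}, we need to realize an automorphism by some homeomorphism, with no requirement of minimality.

Let $\E$ be the one-point compactification of $\N \times \R^2$, with base point at infinity. It is a shrinking wedge of $2$-spheres $S_1, S_2, \ldots$, with $\tK^0(\E) = \bigoplus_{\N} \Z$ and $K^1(\E) = 0$. Let $\E_j \cong \E$ be the union of the spheres of index at least $j$. We use the following theorem of Eda and Kawamura \cite{EK}: the degrees of the projections onto the spheres give an isomorphism $\pi_2(\E) \cong \prod_{\N} \Z$.

Let us call a pointed map $u: \E \rightarrow \E$ \emph{tame} if, for every $j$, there is an $i$ with $u(\E_i) \subseteq \E_j$. A composition of tame maps is tame.

\begin{lemma}
\label{6:tame}
Every endomorphism of $\tK^0(\E)$ is induced by a tame map. Two tame maps which induce the same endomorphism are homotopic as pointed maps.
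\end{lemma}

\begin{proof}
Write the image of the $j$th generator as $(m_{ij})_i$. For each $j$, only finitely many $m_{ij}$ are non-zero. So there are integers $j(i) \rightarrow \infty$ such that $m_{ij} = 0$ for $j < j(i)$. For each $i$, choose a pointed map $S_i \rightarrow \E_{j(i)}$ with degrees $(m_{ij})_j$. The sets $\E_{j(i)}$ shrink to the base point, so these maps combine to a tame map with the required effect.

Given two tame maps, there are integers $j(i) \rightarrow \infty$ such that both send $S_i$ into $\E_{j(i)}$. If they induce the same endomorphism, then their restrictions to $S_i$ have the same degrees, and so are homotopic in $\E_{j(i)}$ as pointed maps. These homotopies combine to a continuous one for the same reason as before.
\end{proof}

\begin{lemma}
\label{6:moore}
Let $\sigma$ be an automorphism of a countable abelian group $G$. There is a pointed compact metric space $P$ of dimension at most $3$, with $\tK^0(P) = 0$ and $K^1(P) \cong G$, and a pointed homeomorphism of $P$ which induces $\sigma$.
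\end{lemma}

\begin{proof}
Choose an exact sequence
\[
0 \rightarrow F_1 \xrightarrow{\iota} F_0 \rightarrow G \rightarrow 0
\]
with $F_0, F_1$ free abelian of countably infinite rank. Lift $\sigma$ to endomorphisms $\lambda_0$ of $F_0$ and $\lambda_1$ of $F_1$, with $\lambda_0 \iota = \iota \lambda_1$. By Lemma \ref{6:tame}, there are tame maps $a, u_0, u_1$ inducing $\iota, \lambda_0, \lambda_1$, and $a \circ u_0$ is homotopic to $u_1 \circ a$.

Let $P_0$ be the reduced mapping cone of $a$. The maps $u_0, u_1$ and the homotopy give a pointed map $u: P_0 \rightarrow P_0$. The exact sequence of the mapping cone shows that $\tK^0(P_0) = 0$ and $K^1(P_0) \cong G$, and its naturality shows that $u^* = \sigma$. Let $P$ be the inverse limit of
\[
P_0 \xleftarrow{u} P_0 \xleftarrow{u} \cdots.
\]
Then $u$ induces a pointed homeomorphism of $P$. Since $u^*$ is invertible, the projection $P \rightarrow P_0$ is an isomorphism on K-theory, and it intertwines the two maps.
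\end{proof}

\begin{thm}
\label{6:main}
Let $\sigma_0$ and $\sigma_1$ be automorphisms of countable abelian groups $G_0$ and $G_1$. There is a strictly ergodic system $(X,\alpha)$, with $X$ a finite dimensional continuum, and there are isomorphisms
\[
K^0(X) \cong \Z \oplus G_0, \qquad K^1(X) \cong G_1,
\]
which carry $\alpha^*$ to $\mathrm{id} \oplus \sigma_0$ and to $\sigma_1$.
\end{thm}

\begin{proof}
Let $P^{(0)}$ and $P^{(1)}$ be the spaces given by Lemma \ref{6:moore} for $\sigma_0$ and $\sigma_1$. Using reduced suspensions, put
\[
W = \Sigma^2 P^{(0)} \vee \Sigma P^{(1)},
\]
with the induced homeomorphism $h$. This space is path-connected and finite dimensional, and $h$ fixes its base point. We have $K^1(W) \cong G_0$ and $\tK^0(W) \cong G_1$, with $h^*$ acting by $\sigma_0$ and $\sigma_1$. Now apply Theorem \ref{3:line}. As $X$ is connected, $K^0(X)$ is the direct sum of the subgroup generated by the trivial line bundle and the kernel of the rank. Both are invariant under $\alpha^*$, and the second is $\tK^0(X)$.
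\end{proof}

\section{Application to tori}
\label{7}

We call a matrix in $GL(d,\Z)$ \emph{admissible} if every irreducible factor over $\Q$ of its characteristic polynomial has a root of modulus one. The necessity of this condition comes from two classical results, the semiconjugacy argument of Franks \cite{Fr} and the theorem of Ma\~n\'e \cite{Ma} that minimal sets of expansive homeomorphisms of compact metric spaces are zero-dimensional.

\begin{prop}
\label{7:obs}
Let $(X,\alpha)$ be a system with $X$ connected and $H^1(X) \cong \Z^d$. Then the matrix of $\alpha^*$ on $H^1(X)$ is admissible.
\end{prop}

\begin{proof}
Suppose that $p$ is an irreducible factor with no root of modulus one. The kernel of $p(\alpha^*)$ is a non-zero subgroup on which $\alpha^*$ is a hyperbolic automorphism. Represent a basis of it by maps to the circle, and combine these into a map $g: X \rightarrow \T^r$. Then $g$ is not null-homotopic, and
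\[
g \circ \alpha = Bg + y \pmod{\Z^r},
\]
for a hyperbolic $B$ in $GL(r,\Z)$ and some $y$ in $C(X,\R^r)$. The operator $y' \mapsto y' \circ \alpha - By'$ on $C(X,\R^r)$ is invertible, as one sees by summing geometric series on the stable and unstable subspaces of $B$. So we may add an element of $C(X,\R^r)$ to $g$, which does not change its homotopy class, and arrange that $g \circ \alpha = Bg$.

Now $g(X)$ is a connected minimal set of the expansive homeomorphism $B$. By Ma\~n\'e's theorem it is a point. This is a contradiction.
\end{proof}

\begin{lemma}
\label{7:ind}
Let $(Z,\zeta)$ be strictly ergodic, let $c: Z \rightarrow \T^d$ be continuous, and let $A$ in $GL(d,\Z)$ be admissible. Then $(z,x) \mapsto (\zeta z, Ax + c(z))$ is homotopic to a strictly ergodic homeomorphism of $Z \times \T^d$.
\end{lemma}

\begin{proof}
We use induction on $d$, there being nothing to prove when $d=0$. Choose a minimal non-zero $A$-invariant subspace of $\Q^d$, and extend a basis of its intersection with $\Z^d$ to a basis of $\Z^d$. In the resulting coordinates, the map has the form
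\[
(z,x_1,x_2) \mapsto (F_1(z,x_1), \ A_2 x_2 + c_2(z,x_1)).
\]
Here $F_1$ is a map of the same kind with a torus of smaller dimension, and $A_2$ satisfies the hypothesis of Theorem \ref{3:skew}. By induction, we may replace $F_1$ by a homotopic strictly ergodic homeomorphism. We then apply Theorem \ref{3:skew}, with that homeomorphism as the base.
\end{proof}

\begin{thm}
\label{7:main}
For $n \geq 1$ and $L$ in $GL(n,\Z)$, the following are equivalent.
\begin{enumerate}
\item $L$ is the linear part of a minimal homeomorphism of $\T^n$.
\item $L$ is the linear part of a minimal, uniquely ergodic homeomorphism of $\T^n$.
\item $L$ is admissible and has $1$ as an eigenvalue.
\end{enumerate}
\end{thm}

\begin{proof}
The second condition implies the first. Assume the first. The homeomorphism has no fixed point, so its Lefschetz number $\det(I-L)$ is zero. It acts on $H^1(\T^n)$ by the transpose of $L$, so $L$ is admissible by Proposition \ref{7:obs}.

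Assume the third. The transpose of $L$ fixes a primitive vector of $\Z^n$. After a change of basis, we therefore have
\[
L(z,x) = (z, Ax + zb), \qquad (z,x) \in \T \times \T^{n-1},
\]
with $A$ admissible and $b$ in $\Z^{n-1}$. This is homotopic to $(z,x) \mapsto (z + \omega, Ax + zb)$, where $\omega$ is irrational. Now apply Lemma \ref{7:ind}, with the irrational rotation as the base.
\end{proof}

\begin{ex}
\label{7:salem}
Let $A$ be the companion matrix of $t^4 - t^3 - t^2 - t + 1$. For each $n \geq 5$, there is a minimal, uniquely ergodic homeomorphism of $\T^n$ with linear part $I_{n-4} \oplus A$. This linear part has an eigenvalue greater than $1$.
\end{ex}

Indeed, the roots satisfy $t + t^{-1} = (1 \pm \sqrt{13})/2$. The minus sign gives two roots of modulus one, and the plus sign gives the real roots $1.722\ldots$ and its inverse. The polynomial is irreducible, since it has no rational root and the real quadratic factor containing the two non-real roots is not rational. By Kronecker's theorem, an irreducible monic integer polynomial with a root of modulus one is either cyclotomic or of degree at least $4$. So for $n \leq 4$, Theorem \ref{7:main} recovers the restriction found in \cite{SU}, and $n = 5$ is the first dimension in which it fails.

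If we ask only for the cohomology of a torus, the eigenvalue $1$ is no longer needed.

\begin{cor}
\label{7:cont}
Let $A$ be in $GL(d,\Z)$. There is a system $(X,\alpha)$ with $X$ connected, $H^1(X) \cong \Z^d$ and $\alpha^* = A$ if and only if $A$ is admissible. In that case, we may take $\alpha$ to be uniquely ergodic and $X$ to have the cohomology ring of $\T^d$.
\end{cor}

\begin{proof}
Necessity is Proposition \ref{7:obs}. For the converse, let $(Z,\zeta)$ be the system of Proposition \ref{2:point}, and apply Lemma \ref{7:ind} to the transpose of $A$, with $c = 0$. Since $\tH^*(Z) = 0$, the projection $Z \times \T^d \rightarrow \T^d$ is an isomorphism on cohomology.
\end{proof}

\begin{rmk}
The proof of Lemma \ref{5:steer} bounds the size of the vector fields but not their derivatives, so our approximations are only uniform. We do not know whether the homotopy class in Example \ref{7:salem} contains a minimal diffeomorphism.
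\end{rmk}

\end{document}
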